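\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rb}{\bar{\rho}}

\begin{document}

\title{Correlation and the Shape of the Smile}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In every stochastic volatility model whose spot-volatility correlation is
bounded by $\rho<1$, the implied variances $w_0,w_1$ at any two log-strikes
$k_0,k_1$ satisfy
\[
|k_1w_0-k_0w_1|\le |k_1-k_0|\sqrt{w_0w_1/(1-\rho^2)}.
\]
This holds at every maturity and for every volatility process. It is sharp,
with equality on SVI curves, and it extends the Renault--Touzi theorem to
correlated models. We deduce the optimal relation between the two wings of a
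regularly varying smile. Under a growth restriction, we also characterize the
short-maturity smiles that stochastic volatility can produce.
\end{abstract}

\section{Introduction}

Let $X$ be the risk-neutral log-return of a stochastic volatility model,
\begin{equation}
X=\int_0^T\sigma_t\Big(r_t\,dB_t+\sqrt{1-r_t^2}\,dW_t\Big)-\frac12\int_0^T\sigma_t^2\,dt.
\label{SV}
\end{equation}
Here $B$ is a Brownian motion in some filtration $(\mathcal G_t)$, the
processes $\sigma$ and $r$ are progressively measurable for $(\mathcal G_t)$,
and $W$ is a Brownian motion independent of the whole filtration. We assume
that $\int_0^T\sigma_t^2dt<\infty$ a.s., that $\E[e^X]=1$ and that $X$ is not
a.s.\ zero. Throughout, $0\le\rho<1$ and $\rb=\sqrt{1-\rho^2}$, and the model
has \textit{correlation at most }$\rho$ if $|r_t|\le\rho$. Nothing else is
asked of $\sigma$, which may have many factors, jumps or rough paths. The
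Heston, lognormal SABR and Bergomi models and their rough versions have the
form (\ref{SV}). Local volatility factors and price jumps are excluded. We
write $R_\gamma$ for the class of regularly varying functions of index $\gamma$
at $+\infty$.

Lee's moment formula \cite{Lee} and the tail-wing formulae of Benaim and Friz
\cite{BF}, refined in \cite{Gu,GL}, turn one tail of $X$ into one wing of the
smile. Under stochastic volatility the tails must first be found, model by
model, and the integrability conditions of \cite{BF} often fail \cite{AP}. We
ask instead which smiles (\ref{SV}) can produce at all. It turns out that the
correlation alone ties every strike to every other, and in particular the left
wing to the right.

Let $c(k)=\E[(e^X-e^k)^+]$. The implied volatility $V(k)$ is defined by
\[
c(k)=\Phi(d_1)-e^k\Phi(d_2),\qquad d_{1,2}=-k/V(k)\pm V(k)/2,
\]
and $w(k)=w(k,T)=V(k)^2$ is the implied total variance.

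\begin{theorem}[Chord inequality]
\label{T1}
In every model with correlation at most $\rho$, at every maturity and for all
$k_0\ne k_1$,
\begin{equation}
\left|\frac{k_1w(k_0)-k_0w(k_1)}{k_1-k_0}\right|\le\frac{V(k_0)V(k_1)}{\sqrt{1-\rho^2}}.
\tag{C}
\end{equation}
In particular, for all $k\neq0$,
\begin{gather}
V(k)\ge\sqrt{1-\rho^2}\;V(0), \tag{C1}\\
|w(k)-w(-k)|\le\rho\,\big(w(k)+w(-k)\big), \tag{C2}\\
|w(k)-kw'(k)|\le w(k)/\sqrt{1-\rho^2}. \tag{C3}
\end{gather}
For each $\rho$, each maturity and each pair of strikes, the constant in (C) is
best possible.
\end{theorem}

The quotient on the left of (C) is the height at which the chord through two
points of the variance smile meets the axis $k=0$. Read backwards, (C) turns
two option quotes into a lower bound on correlation. Implied volatilities of
$24\%$ and $12\%$ at opposite log-strikes require $\rho\ge3/5$, whatever the
volatility process.

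The closest earlier result is the theorem of Renault and Touzi \cite{RT}:
without correlation, the smile is even and increases with $|k|$. This is
contained in the case $\rho=0$ of (C); see \cite{CL,Te} for more on symmetric
smiles. The static no-arbitrage bounds \cite{Fu} also hold at every strike, but
they do not involve $\rho$. The effect of correlation has mostly been studied
through expansions in volatility of volatility \cite{BG}, in maturity
\cite{BBF,FZ,GJ1} or in strike. We know of no earlier form of (C), (C1) or (C2)
for $\rho>0$.

Equality in (C) occurs on the SVI curves of Gatheral and Jacquier
\cite{GJ1,GJ2},
\begin{equation}
v(k)=\frac\omega2\Big(1+\rho\varphi k+\sqrt{1+2\rho\varphi k+\varphi^2k^2}\Big),
\qquad\omega>0,\ \varphi\in\R,
\label{SVI}
\end{equation}
where the sign of the skew is carried by $\varphi$. These curves are known as
large-maturity limits of Heston smiles \cite{GJ1}. Theorem \ref{T1} shows that
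they are extremal among all stochastic volatility smiles.

For the wings, put
\[
M_\pm=\sup_{y>0}\frac{y^\gamma}{1\mp2\rho y+y^2},\qquad
\kappa(\gamma)=\frac{M_-}{M_+},\qquad 0\le\gamma\le1,
\]
so that $\kappa(0)=1-\rho^2$ and $\kappa(1)=(1-\rho)/(1+\rho)$.

\begin{theorem}[Wing-wing formula]
\label{T2}
(a) Consider a model with correlation at most $\rho$. If $w(k)\in R_\gamma$ or
$w(-k)\in R_\gamma$, then $0\le\gamma\le1$ and
\[
\kappa(\gamma)\le\liminf_{k\to\infty}\frac{w(-k)}{w(k)}
\le\limsup_{k\to\infty}\frac{w(-k)}{w(k)}\le\frac1{\kappa(\gamma)}.
\]
(b) Let $g\in R_\gamma$ be continuous, increasing, concave and unbounded on
$[0,\infty)$, with $g(0)=0$, and let $c_\pm>0$. There is a model with
correlation at most $\rho$ and $w(\pm k)\sim c_\pm g(k)$ as $k\to\infty$ if and
only if
\[
\kappa(\gamma)\le c_-/c_+\le1/\kappa(\gamma)\qquad\text{and}\qquad
\lim_{k\to\infty}c_\pm g(k)/k\le2.
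\]
\end{theorem}

For $0<\gamma<1$, every function in $R_\gamma$ is asymptotically equivalent to
a $g$ as in (b), by smooth variation \cite[Thm 1.8.2]{BGT}. Taking $g(k)=k$, we
see that a pair of wing slopes $\beta_L,\beta_R\in(0,2]$ can occur if and only
if
\begin{equation}
|\beta_R-\beta_L|\le\rho\,(\beta_R+\beta_L).
\label{slopes}
\end{equation}

At short maturities we can treat all strikes at once. Below, $H=1/2$ is the
scaling of diffusion models \cite{BBF} and $H<1/2$ that of rough models
\cite{FZ}.

\begin{theorem}[Short-maturity smiles]
\label{T3}
Let $0<H\le1/2$ and $v:\R\setminus\{0\}\to(0,\infty)$. Then
(i)$\implies$(ii), where (i) says that some model with correlation at most
$\rho$ satisfies
\begin{equation}
\lim_{T\to0}w(xT^{1/2-H},T)/T=v(x),\qquad x\ne0, \tag{i}
\end{equation}
and (ii) says that for some $G:\R\to[0,\infty)$
\begin{equation}
v(x)=\sup_{b\in\R}\frac{(1-\rho^2)\,x^2}{x^2-2\rho bx+b^2}\,G(b),\qquad x\ne0. \tag{ii}
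\end{equation}
If $\inf v>0$ and $v(x)/|x|$ is non-increasing in $|x|$ on each half-line, then
(i)$\iff$(ii).
\end{theorem}

\section{Elements of Option Pricing by Time Change}

\begin{lemma}
\label{Ltime}
The returns of models with correlation at most $\rho$ have exactly the laws of
the non-zero variables
\begin{equation}
X=\rho B_\tau+\rb W_\tau-\tau/2\quad\text{with}\quad\E[e^X]=1.
\label{tc}
\end{equation}
Here $B$ is a Brownian motion in some filtration, $\tau$ is a finite stopping
time of that filtration, and $W$ is a Brownian motion independent of it. In
particular, this class of laws does not depend on $T$.
\end{lemma}

\begin{proof}
Appendix.
\end{proof}

We measure prices by the rescaled time value
$u(k)=e^{-k/2}\big(c(k)-(1-e^k)^+\big)$. Integrating the Black--Scholes vega
gives $u(k)=U(k,w(k))$, where
\[
U(k,w)=\int_0^wm_k(t)\,dt,\qquad m_k(t)=\frac{e^{-\ell(k,t)}}{\sqrt{8\pi t}},
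\qquad\ell(k,t)=\frac{k^2}{2t}+\frac t8.
\]
Thus implied variance is a quantile of a generalized inverse Gaussian law, as
Schadner \cite{Sch} has pointed out. We shall use the classical integral
\begin{equation}
\int_0^\infty\exp\Big(-\frac A{2t}-\frac{Ct}8\Big)\frac{dt}{\sqrt{8\pi t}}
=\frac{e^{-\sqrt{AC}/2}}{\sqrt C},\qquad A\ge0,\ C>0.
\label{int}
\end{equation}
For $b\in\R$ and $t>0$ set
\[
Q(k,b)=\frac{k^2-2\rho bk+b^2}{\rb^2}=k^2+\frac{(b-\rho k)^2}{\rb^2},\qquad
q_k(b,t)=\frac{e^{-Q(k,b)/(2t)-t/8}}{4\pi\rb\,t}.
\]
Then $q_k(b,t)$ is $m_k(t)$ times the $N(\rho k,\rb^2t)$ density at $b$. Also
$Q\ge\max(k^2,b^2)$, and $\sqrt Q$ is Lipschitz in $b$ with constant $1/\rb$.
The next lemma is a form of the local time formula for option prices
\cite{CJ}.

\begin{lemma}
\label{Lprice}
For $X$ as in (\ref{tc}), let $Y_t=B_t-\rho t/2$ and
$h(b,t)=\PP[\tau\ge t\,|\,Y_t=b]$. Then, for all $k$,
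\begin{equation}
u(k)=\iint h(b,t)\,q_k(b,t)\,db\,dt.
\label{price}
\end{equation}
If $h$ vanishes outside a set on which $Q(k,b)/(2t)+t/8\ge J$, then
\begin{equation}
u(k)\le\epsilon^{-1}e^{-(1-\epsilon)J},\qquad0<\epsilon<1.
\label{upper}
\end{equation}
\end{lemma}

\begin{proof}
Appendix.
\end{proof}

By (\ref{price}), $u>0$, so $w$ is positive; it is also finite and continuous.
To pass from prices to implied variances in a limit, we use the following
standard estimate (compare \cite{BF,GL}).

\begin{lemma}
\label{Llog}
Let $k$ and $w\le2|k|$ vary so that $\ell=\ell(k,w)\to\infty$ and
$\log w=o(\ell)$. Then $-\log U(k,w)\sim\ell$.
\end{lemma}

\begin{proof}
The function $\ell(k,\cdot)$ decreases on $(0,2|k|]$, so
$U\le\sqrt{w/(2\pi)}\,e^{-\ell}$. Integrating over $[(1-\epsilon)w,w]$ only
gives $U\ge\epsilon\sqrt{w/(8\pi)}\,e^{-\ell/(1-\epsilon)}$.
\end{proof}

\section{The Chord Inequality}

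Formula (\ref{price}) integrates one function $0\le h\le1$ against two kernels
$q_{k_0},q_{k_1}$, as in a test between two hypotheses. We shall see that two
suitably scaled vegas are easier to tell apart than these kernels. The tools,
namely Hellinger transforms and the convex order of likelihood ratios, are
those of the comparison of statistical experiments \cite{Bl,To}. The new
ingredient is the exact factorization in Lemma \ref{Lfact}.

\medskip
\begin{proof}[Proof of Theorem \protect\ref{T1}]
By continuity we may assume $k_0k_1\ne0$. Put $D=\rho^2(k_1-k_0)^2/\rb^2$ and
consider the equation
\begin{equation}
k_0^2\lambda+k_1^2/\lambda=k_0^2+k_1^2+D,\quad\text{that is,}\quad
\rb^2(k_1-\lambda k_0)^2=\lambda(k_1-k_0)^2.
\label{root}
\end{equation}
At $\lambda=1$ the left side is at most the right side. So the roots satisfy
$0<\lambda\le1\le\lambda'$, and $\lambda\lambda'=k_1^2/k_0^2$. By the second
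form of (\ref{root}), (C) says precisely that $w(k_1)/w(k_0)$ lies between the
roots. Exchanging the strikes replaces the roots by their reciprocals. It is
therefore enough to prove, for the smaller root $\lambda=\lambda(k_0,k_1)$,
that
\begin{equation}
w(k_1)\ge\lambda(k_0,k_1)\,w(k_0).
\label{main}
\end{equation}

Let $n_0(t)=m_{k_0}(t)$ and $n_1(t)=\lambda m_{k_1}(\lambda t)$. The ratio
\[
\frac{n_1(t)}{n_0(t)}=\sqrt\lambda\,
\exp\Big(-\frac{k_0^2(\lambda'-1)}{2t}+\frac{(1-\lambda)t}8\Big)
\]
is non-decreasing in $t$. Let $\alpha$ be its value at $w_0=w(k_0)$. Then
\begin{align*}
\alpha u(k_0)-U(k_1,\lambda w_0)
&=\int_0^{w_0}(\alpha n_0-n_1)\,dt=\int_0^\infty(\alpha n_0-n_1)^+dt\\
&\ge\iint(\alpha q_{k_0}-q_{k_1})^+\,db\,dt\\
&\ge\iint h\,(\alpha q_{k_0}-q_{k_1})\,db\,dt=\alpha u(k_0)-u(k_1),
\end{align*}
by Lemma \ref{Lfact} in the second line and Lemma \ref{Lprice} in the third.
Hence $U(k_1,w(k_1))\ge U(k_1,\lambda w_0)$, which is (\ref{main}).

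The choices $k_0=0$ and $k_0=-k_1$ give (C1) and (C2). Given $B$ and $\tau$,
the return is Gaussian or zero, so its law has no atom off the origin. Thus $w$
is differentiable off the origin, and $k_1\to k_0$ gives (C3).

For sharpness, note that (C) is unchanged when $w$ is multiplied by a constant.
By Lemma \ref{Lsvi} and Theorem \ref{T3} with $H=1/2$, every curve (\ref{SVI})
is, on $k\ne0$, a limit of multiples of smiles with correlation at most $\rho$.
By Lemma \ref{Ltime} these smiles occur at any maturity. If $k_0k_1\neq0$ and
$k_0+k_1\ne0$, Lemma \ref{Lsvi} provides such a curve with equality in (C). If
$k_0+k_1=0$, equality is approached as $\varphi\to\infty$. The case of a zero
strike is Lemma \ref{Lfloor}.
\end{proof}

\begin{lemma}
\label{Lfact}
Let $Z=\sqrt\lambda\,e^{(1-\lambda)N^2/2}$ with $N$ standard normal. The image
of the measure $n_0\,dt$ under $n_1/n_0$ equals the image of
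$q_{k_0}\,db\,dt\otimes\PP$ under $Z\,q_{k_1}/q_{k_0}$. Consequently, for all
$\alpha>0$,
\[
\int_0^\infty(\alpha n_0-n_1)^+dt\ge\iint(\alpha q_{k_0}-q_{k_1})^+\,db\,dt.
\]
\end{lemma}

\begin{proof}
Let $0\le\theta\le1$. Integrate first in $b$, which produces the factor
$e^{-\theta(1-\theta)D/(2t)}$, and then use (\ref{int}). This gives
\[
\iint q_{k_0}^{1-\theta}q_{k_1}^\theta\,db\,dt=e^{-\sqrt{P(\theta)}/2},\qquad
P(\theta)=(1-\theta)k_0^2+\theta k_1^2+\theta(1-\theta)D.
\]
With $A=(1-\theta)k_0^2+\theta k_1^2/\lambda$ and $C=1-\theta+\theta\lambda$,
formula (\ref{int}) also gives
\[
\int_0^\infty n_0^{1-\theta}n_1^\theta\,dt=\frac{\lambda^{\theta/2}}{\sqrt C}\,e^{-\sqrt{AC}/2}.
\]
Now $\lambda^{\theta/2}/\sqrt C=\E[Z^\theta]$, and by (\ref{root})
\[
AC=(1-\theta)^2k_0^2+\theta^2k_1^2+\theta(1-\theta)\big(k_0^2\lambda+k_1^2/\lambda\big)=P(\theta).
\]
The two images are therefore finite measures on $(0,\infty)$ with the same
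Mellin transform on $[0,1]$, so they coincide. Finally $\E[Z]=1$, so
$\E[(\alpha-Zx)^+]\ge(\alpha-x)^+$ by Jensen's inequality. Take
$x=q_{k_1}/q_{k_0}$ and integrate against $q_{k_0}$.
\end{proof}

\begin{lemma}
\label{Lsvi}
The curve (\ref{SVI}) satisfies (ii) and the two additional hypotheses of
Theorem \ref{T3}. It gives equality in (C) whenever $\varphi(k_0+k_1)=-2\rho$.
\end{lemma}

\begin{proof}
The case $\varphi=0$ is trivial, so let $\varphi\ne0$. Write
$\Delta(k)=(1+2\rho\varphi k+\varphi^2k^2)^{1/2}$ and take
$G(b)=\omega(1+\varphi b)^+$. For $s=1+\varphi b>0$,
\[
\varphi^2(k^2-2\rho bk+b^2)/s=\Delta^2/s+s-2(1+\rho\varphi k),
\]
whose minimum over $s$ is $2(\Delta-1-\rho\varphi k)$. Since
$\Delta^2-(1+\rho\varphi k)^2=\rb^2\varphi^2k^2$, (ii) follows. The choice
$b=0$ shows that $v\ge\rb^2\omega$. With $z=1/|k|$, the quotient $v(k)/|k|$ is
$\frac\omega2\big(z\pm\rho\varphi+\sqrt{(z\pm\rho\varphi)^2+\rb^2\varphi^2}\big)$,
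which increases in $z$.

If $\varphi(k_0+k_1)=-2\rho$, then $\Delta^2=1-\varphi^2k_0k_1$ at both
strikes. The chord therefore meets the axis at height $\omega(1+\Delta)/2$,
while
\[
v(k_0)v(k_1)=\frac{\omega^2}4\Big((1+\Delta)^2-2\rho^2(1+\Delta)+\rho^2(1-\Delta^2)\Big)
=\frac{\omega^2}4\,\rb^2(1+\Delta)^2.
\]
\end{proof}

\begin{lemma}
\label{Lfloor}
For each $k\ne0$ the constant in (C1) is best possible.
\end{lemma}

\begin{proof}
By symmetry of the argument, let $k>0$. Fix $\delta>0$, let $\tau$ be the
minimum of $s$ and the first time that $Y$ reaches $\delta$, and let $s\to0$.
Then $h$ vanishes unless $t\le s$ and $b\le\delta$. By (\ref{upper}) and Lemma
\ref{Llog},
\[
\limsup_{s\to0}\frac{w(k)}s\le\frac{k^2}{\min_{b\le\delta}Q(k,b)},
\]
and the right side tends to $\rb^2$ as $\delta\to0$. On the other hand, $X$
equals a Black--Scholes return of variance $s$ outside an event of probability
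$o(\sqrt s)$. The at-the-money put has a bounded payoff and a price of order
$\sqrt s$, so $w(0)\sim s$.
\end{proof}

\begin{remark}
Place the strike $k\ne0$ at the point $\rho k+i\rb|k|$ of the upper half-plane.
The hyperbolic distance $d$ between two strikes satisfies
$2|k_0k_1|\cosh d=k_0^2+k_1^2+D$. By (\ref{root}), (C) says that
$\log(w(k)/|k|)$ is $1$-Lipschitz for $d$. This is the form of Harnack's
inequality for positive harmonic functions, with the same constant.
\end{remark}

\section{Wing Asymptotics}

\begin{proof}[Proof of Theorem \protect\ref{T2}]
(a) We have $\gamma\ge0$ by (C1), and $\gamma\le1$ by Lee's bound
$\limsup_{|k|\to\infty}w(k)/|k|\le2$. For $\gamma>0$, Lemma \ref{Lrefl} at $k$
and at $-k/s$ gives
\[
\kappa(\gamma)\,s^{-\gamma}w(sk)\le w(-k)\le\kappa(\gamma)^{-1}s^\gamma w(k/s),\qquad k\ne0.
\]
Divide by $w(k)$ and let $k$ tend to infinity along the regularly varying wing.
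For $\gamma=0$, (\ref{main}) gives the same two inequalities for every $s>0$,
with $\lambda(s,-1)$ in place of $\kappa(0)$. It remains to note that
$\lambda(s,-1)\to\rb^2$ as $s\to0$.

(b) Necessity follows from (a) and Lee's bound. For sufficiency we use a
barrier stopping time of Root's type \cite{Ro},
\begin{equation}
\tau=\inf\{t:t>G(Y_t)\},\qquad G(b)=1+\alpha_\pm g(|b|)\ \text{ for }\pm b\ge0,
\label{barrier}
\end{equation}
with $\alpha_\pm>0$ to be chosen. By Girsanov's theorem, $\E[e^X]$ is the
probability that $\tau<\infty$ when $B$ is given drift $\rho$. So (\ref{tc})
defines a model as soon as $\tau$ is a.s.\ finite for both drifts $\pm\rho/2$
of $Y$. Lemma \ref{Lbar} then gives $-\log u(k)\sim J(k)$, where
\[
J(k)=\inf\big\{Q(k,b)/(2t)+t/8:\ 0<t\le G(b)\big\}.
\]
We treat $k\to+\infty$, the other wing being symmetric. By concavity $g(k)/k$
converges, so either $g(k)=o(k)$ or we may take $g(k)=k$.

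\textit{Sublinear wings.} Here $G(Y_t)=o(t)$ for either drift, so $\tau$ is
finite. Take $\alpha_\pm=c_\pm/(\rb^2M_+)$. The quotient $g(yk)/g(k)$ increases
in $y$, is at most $\max(1,y)$, and tends to $y^\gamma$ locally uniformly on
$(0,\infty)$. Substituting $b=\pm yk$, we obtain
\[
\frac{k^2}{g(k)}\sup_b\frac{G(b)}{Q(k,b)}\to
\rb^2\max(\alpha_+M_+,\alpha_-M_-)=\max(c_+,\kappa(\gamma)c_-)=c_+.
\]
Dropping the term $t/8$ therefore gives $J(k)\ge(1+o(1))k^2/(2c_+g(k))$. The
reverse bound follows by taking $b=yk$ and $t=G(b)$ with $y$ fixed and nearly
optimal, since then $t=O(g(k))=o(k^2/g(k))$. Now compare $u(k)$ with $U(k,w)$
at $w=(1\pm\epsilon)c_+g(k)$, using Lemma \ref{Llog}. This yields
$w(k)\sim c_+g(k)$.

\textit{Linear wings.} Now $g(k)=k$ and $c_\pm\le2$. If $\rho=0$ and $c_\pm=2$,
replace (\ref{barrier}) by an independent $\tau$ with $\PP[\tau>t]=1/(1+t)$.
Then (\ref{price}) gives $-\log u(k)\sim|k|/2$, and $w(k)\sim2|k|$ by Lemma
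\ref{Llog} and Lee's bound. In all other cases put
\[
\nu_\pm=\frac{c_\pm}{2(1+\rho)},\qquad\alpha_\pm=\frac{4\nu_\pm}{1-\rb^2\nu_\pm^2}.
\]
From $c_\pm\le2$ we get $\rho\alpha_\pm\le2$. Hence
$\limsup_{t\to\infty}(t-G(Y_t))=\infty$ for both drifts, and $\tau$ is finite.
By scaling, $J(k)/k$ tends to the minimum of $Q(1,b)/(2t)+t/8$ over the two
cones $0<t\le\pm\alpha_\pm b$. This function is convex and coercive, and its
unconstrained minimizer $(b,t)=(\rho,2)$ is interior to neither cone. The
minimum over each cone is thus attained on the edge $t=\pm\alpha_\pm b$, where
it equals
\[
\frac{\sqrt{1+\rb^2\alpha_\pm^2/4}\mp\rho}{\rb^2\alpha_\pm}
=\ell\big(1,\,2(1\pm\rho)\nu_\pm\big).
\]
These two values are $\ell(1,c_+)$ and $\ell(1,\kappa(1)c_-)$. The first is the
smaller, because $\kappa(1)c_-\le c_+\le2$. So $-\log u(k)\sim\ell(k,c_+k)$,
and Lemma \ref{Llog} gives $w(k)\sim c_+k$. When $c_+=2$, the upper bound here
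is Lee's.
\end{proof}

\begin{lemma}
\label{Lrefl}
For $0<\gamma\le1$ there is $s>0$ such that
$w(-k)\ge\kappa(\gamma)s^{-\gamma}w(sk)$ for all $k\ne0$, in every model with
correlation at most $\rho$.
\end{lemma}

\begin{proof}
For $\rho=0$ take $s=1$ and use (C2). Let $\rho>0$, and let $y_\pm$ be the
points at which $M_\pm$ are attained. Then $y_+$ and $-y_-$ are the roots of
$(2-\gamma)y^2-2\rho(1-\gamma)y-\gamma$, so $y_+-y_-<2\rho$. Put $k_0=1/y_+$,
$k_1=-1/y_-$, $s=y_-/y_+$ and
\[
p_i(b)=1-2\rho b/k_i+b^2/k_i^2.
\]
Both functions $b^\gamma/p_i(b)$ are maximal at $b=1$. Hence $b=1$ is a
critical point of $p_0/p_1$, with value $\mu=\kappa(\gamma)s^{-\gamma}$. So
$p_0-\mu p_1$ has a double root, and its discriminant vanishes:
\[
\rho^2(k_1-\mu k_0)^2=(1-\mu)(k_1^2-\mu k_0^2)=(k_1-\mu k_0)^2-\mu(k_1-k_0)^2.
\]
Thus $\mu$ solves (\ref{root}). Moreover
$p_0(1)-p_1(1)=(y_++y_-)(y_+-y_--2\rho)<0$, so $\mu<1$ and $\mu$ is the smaller
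root. The roots do not change when both strikes are multiplied by a non-zero
real number, and (\ref{main}) gives the claim.
\end{proof}

\begin{lemma}
\label{Lbar}
For the model (\ref{barrier}), $-\log u(k)\sim J(k)$ as $|k|\to\infty$.
\end{lemma}

\begin{proof}
We have $J(k)\ge|k|/2$, and $h(b,t)=0$ for $t>G(b)$. The upper bound on $u$ is
therefore (\ref{upper}).

For the lower bound, fix $\delta>0$ with $\alpha_\pm g(\delta)<1$. Let $b>0$
and $t\le G(b)-1$. Given $Y_t=b$, the path $Y$ is a Brownian bridge, and
$Y_r\ge rb/t-\delta$ for all $r\le t$ with probability $1-e^{-2\delta^2/t}$. On
that event, subadditivity and concavity of $g$ give
\[
G(Y_r)\ge1+\alpha_+g(rb/t)-\alpha_+g(\delta)>\frac rt\,\alpha_+g(b)\ge r.
\]
The case $b<0$ is the same. Hence $h(b,t)\ge1-e^{-2\delta^2/t}$ whenever
$t\le G(b)-1$.

Let $(b_k,t_k)$ attain $J(k)$. The choice $b=k$, $t=\min(G(k),|k|)$ shows that
$J(k)=o(k^2)$. Since $k^2/(2J)\le t_k\le8J$, we get $t_k\to\infty$. Consider
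the unit square on which $t_k-2\le t\le t_k-1$ and $b$ lies between $b_k$ and
$b_k+\operatorname{sgn}b_k$. There $t\le G(b)-1$ and
$Q(k,b)/(2t)+t/8\sim J(k)$ uniformly. Restricting (\ref{price}) to this square
gives $u(k)\ge CJ^{-2}e^{-(1+o(1))J}$ with a constant $C>0$.
\end{proof}

\section{Short-Maturity Asymptotics}

\begin{proof}[Proof of Theorem \protect\ref{T3}]
Write $a_T=T^{1/2-H}$, and let $u_T$ and $h_T$ refer to maturity $T$. Put
\begin{equation}
G(b)=\inf_{x\ne0}v(x)Q(x,b)/x^2.
\label{G}
\end{equation}
This is the largest function for which the supremum in (ii) is at most $v$. So
(ii) holds for some function if and only if it holds for this one.

(i)$\implies$(ii): On the open convex set $\mathcal D=\{(x,z):z>\rho^2x^2\}$
define
\[
F_T(x,z)=-2T^{2H}\log\iint\frac{h_T(b,t)}{4\pi\rb\,t}
\exp\Big(-\frac{a_T^2z-2\rho a_Txb+b^2}{2\rb^2t}-\frac t8\Big)db\,dt.
\]
The exponent is affine in $(x,z)$, so $F_T$ is concave by H\"older's
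inequality. The numerator in the exponent exceeds $(b-\rho a_Tx)^2$, so the
integral lies in $(0,1]$ and $F_T\ge0$. By (\ref{price}), (i) and Lemma
\ref{Llog},
\[
F_T(x,x^2)=-2T^{2H}\log u_T(a_Tx)\to x^2/v(x),\qquad x\ne0.
\]
Fix $x_0\ne0$, and take an affine majorant of $F_T$ touching it at
$(x_0,x_0^2)\in\mathcal D$. These majorants are non-negative on $\mathcal D$
and bounded at an interior point. Along a subsequence they converge to some
$A_2z+A_1x+A_0$, which is non-negative on $\mathcal D$. This means that
\[
A_0,A_2\ge0,\qquad A_1^2\le4\rho^2A_0A_2.
\]
The polynomial $A_2x^2+A_1x+A_0$ lies above $x^2/v(x)$ and touches it at $x_0$.
Add $\epsilon x^2+\mu(x-x_0)^2$ to it, with $\epsilon>0$. For the new
coefficients, $A_1^2-4\rho^2A_0A_2$ is non-positive at $\mu=0$ and tends to
$+\infty$ with $\mu$. Choose $\mu\ge0$ at which it vanishes. The new polynomial
then has the form $Q(x,b)/t$ for some $b\in\R$ and $t>0$. It lies above
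$x^2/v(x)$, so $t\le G(b)$, and
\[
\frac{Q(x_0,b)}{G(b)}\le\frac{x_0^2}{v(x_0)}+\epsilon x_0^2.
\]
Letting $\epsilon\to0$ proves (ii) at $x_0$.

(ii)$\implies$(i): We first record the properties of (\ref{G}). It is upper
semicontinuous, and $G\ge\inf v>0$. It is continuous at each $b\ne0$, since
$Q(x,b')/Q(x,b)\to1$ uniformly in $x$ as $b'\to b$. The hypothesis
$v(\theta x)\ge\theta v(x)$ gives $G(\theta b)\ge\theta G(b)$ for
$0<\theta\le1$. Finally, the supremum in (ii) may be taken over $b\ne0$: the
term $b=0$ equals $\inf v$, and $b\to\rho x$ gives at least as much.

Define $\eta_0=0$ and
\[
\eta_T=\inf\{t:t>T\,G(Y_t/a_T)\},\qquad
\tau_T=\inf_{0\le S\le T}\big(\eta_S^2+T-S\big)^{1/2}.
\]
The barrier $T\,G(b/a_T)$ increases with $T$, because
$G(\theta b)\ge\theta G(b)$. So $\eta_T$ is non-decreasing, and the infimum may
be taken over rational $S$. It follows that $\tau_T$ is a stopping time of the
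usual filtration of $B$. Moreover $T\mapsto\tau_T^2$ is non-decreasing and
$1$-Lipschitz, so $T\mapsto\tau_T$ is absolutely continuous. Thus
$B_{\tau_T}=\int_0^T\sigma_t\,dB'_t$, where $\sigma_t^2=d\tau_t/dt$ and $B'$ is
a Brownian motion on an extension of the space \cite[Thm 3.4.2]{KS}. With
$r_t=\rho$ and an independent $W$, this defines one model (\ref{SV}) for all
maturities. Its return at $T$ has the law (\ref{tc}) with $\tau=\tau_T$, and
$\E[e^X]=1$ because $\tau_T\le\sqrt T$. For $T<1$ and $S=T-T^{3/2}$,
\begin{equation}
\min(\eta_S,T^{3/4})\le\tau_T\le\eta_T.
\label{squeeze}
\end{equation}

By the second inequality, $h_T$ vanishes for $t>T\,G(b/a_T)$. So
(\ref{upper}) applies at $k=a_Tx$ with $J=T^{-2H}x^2/(2v(x))$.

For the lower bound, fix $b_0\ne0$ and $0<t_0<G(b_0)$. For all small
$\delta>0$,
\[
\theta(t_0+\delta)<G(y)\quad\text{whenever }0\le\theta\le1\text{ and }|y-\theta b_0|\le2\delta.
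\]
Indeed, for small $\theta$ this follows from $\inf G>0$, and for the remaining
$\theta$ from continuity and $G(\theta b_0)\ge\theta G(b_0)$. Let
$|b/a_S-b_0|<\delta$ and $|t/S-t_0|<\delta$. Since $t/a_S^2=O(T^{2H})$, the
bridge from $(0,0)$ to $(b,t)$ stays within $\delta a_S$ of the straight line
with probability tending to one, uniformly. On that event $\eta_S\ge t$, and so
$\tau_T\ge t$ for small $T$ by (\ref{squeeze}). Hence $h_T\ge1/2$ on this
rectangle. Restrict (\ref{price}) to it, and let $T\to0$ and then $\delta\to0$:
\[
\liminf_{T\to0}T^{2H}\log u_T(a_Tx)\ge-Q(x,b_0)/(2t_0).
\]
Optimizing over $(b_0,t_0)$ with (ii) matches the upper bound, so
\[
-T^{2H}\log u_T(a_Tx)\to x^2/(2v(x)).
\]
Lemma \ref{Llog} at $w=(1\pm\epsilon)Tv(x)$ now gives (i).
\end{proof}

\section{Examples}

Let $p_-\le0$ and $p_+\ge1$ be the endpoints of the interval on which
$\E[e^{pX}]$ is finite. Let $\beta_R$ and $\beta_L$ be the upper limits of
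$w(k)/|k|$ as $k\to+\infty$ and $k\to-\infty$. Lee's formula \cite{Lee} reads
\[
p_+-\frac12=\frac1{2\beta_R}+\frac{\beta_R}8,\qquad
\frac12-p_-=\frac1{2\beta_L}+\frac{\beta_L}8.
\]
By (C2), these slopes obey (\ref{slopes}) whether or not they are limits.

\subsection{Sanity Check: Uncorrelated Models}

For $\rho=0$ the roots of (\ref{root}) are $1$ and $k_1^2/k_0^2$. So (C) says
that $w$ is even, that it is non-decreasing in $|k|$, and that $w(k)/k^2$ is
non-increasing in $|k|$. The first two statements are the Renault--Touzi
theorem. The third holds on each half-line for every arbitrage-free smile,
since $d_1$ and $d_2$ decrease in $k$ \cite{Fu}.

\subsection{Gatheral's SVI}

By Lemma \ref{Lsvi} and Theorem \ref{T3}, the curve (\ref{SVI}) is a limit of
smiles with correlation $\rho$. If $\varphi\ne0$, it gives equality in (C) at
some pair of strikes, and hence violates (C) for every smaller correlation.
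Since (C) is invariant under rescaling of $k$ and of $w$, the SVI parameter
$\rho$ is \textit{the least correlation with which stochastic volatility can
produce the curve}, in any scaling limit.

\subsection{Barndorff-Nielsen's NIG Model}

Let $X$ have
\[
\log\E[e^{pX}]=\mu p+\delta\Big(\sqrt{\alpha^2-\beta^2}-\sqrt{\alpha^2-(\beta+p)^2}\Big),
\]
with $\delta>0$, $\alpha>\max(|\beta|,|\beta+1|)$ and $\E[e^X]=1$. We claim
that this law comes from a model with correlation at most $\rho$ \textit{if and
only if}
\[
\rho\ge|\mu|/\sqrt{\mu^2+\delta^2}.
\]
Put $a=\sqrt{\mu^2+\delta^2}$, $r=\mu/a$, $\bar r=\delta/a$ and
$\theta=\bar r\sqrt{\alpha^2-\beta^2}$. The condition $\E[e^X]=1$ gives
$\theta+r>0$ and $-2\beta\bar r^2=1+2r\theta$. Therefore
\[
\log\E[e^{pX}]=a\Big(\theta+rp-\sqrt{(\theta+rp)^2-p^2+p}\Big).
\]
This is the transform of $rB_\tau+\bar rW_\tau-\tau/2$, where $\tau$ is the
first time that $B_t+\theta t=a$. So correlation $|r|$ suffices.

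The function $\theta+rp$ is positive on $[0,1]$ and cannot vanish elsewhere in
$[p_-,p_+]$. Thus $\theta+rp_\pm=(p_\pm^2-p_\pm)^{1/2}$. By Lee's formula,
$\beta_R/(1-r)$ and $\beta_L/(1+r)$ both solve
\[
1/(2y)-\bar r^2y/8=\theta+r/2,\qquad y>0.
\]
They are therefore equal, and (\ref{slopes}) forces $\rho\ge|r|$.

\subsection{Carr--Wu's Finite Moment Logstable Model}

For stability index below $2$, Benaim and Friz \cite{BF} show that $w(k)\to0$
as $k\to+\infty$. This contradicts (C1). No model (\ref{SV}) with correlation
bounded away from $\pm1$ has this smile, even at a single maturity.

\subsection{Lognormal Volatility}

For $0<\epsilon<1$, the variable $\exp(\epsilon X+(\epsilon-\epsilon^2)\tau/2)$
has mean at most one, where $\tau=\int_0^T\sigma_t^2dt$. By the Cauchy--Schwarz
inequality,
\[
\E\big[e^{(\epsilon-\epsilon^2)\tau/4}\big]^2\le\E[e^{-\epsilon X}].
\]
If $\tau$ has no exponential moment, it follows that $\beta_L=2$. Then
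(\ref{slopes}) gives $\beta_R\ge2(1-\rho)/(1+\rho)$, that is,
$p_+\le1/(1-\rho^2)$. By Jensen's inequality this applies to the lognormal SABR
and rough Bergomi models. For negative correlation, $1/(1-\rho^2)$ is known to
be their exact critical moment \cite{LM,Ga,BJ}. These models thus give equality
in (\ref{slopes}): their right wing has the smallest slope that their left wing
allows.

\section{Further Examples and Discussion}

Forward smiles satisfy (C) as well, since we may set $\sigma=0$ before the
start date. The proof of (C) does not use $\E[e^X]=1$ if $V$ is implied from
put prices, so strict local martingales are also covered.

Theorem \ref{T1} restricts the tails, too. Suppose that both tail-wing formulae
of \cite{BF} apply to a model (\ref{SV}) with correlation at most $\rho$, so
that $-\log\PP[X>k]$ and $-\log\PP[X<-k]$ are regularly varying. These
functions are then of the order of $k^2/w(k)$ and $k^2/w(-k)$. By (C2) and
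(C1), they have the same index, and it is at most $2$.

Two questions remain open. First, (C) confines $w(k_1)/w(k_0)$ to
$[\lambda,\lambda']$, and for $|k_0|<|k_1|$ our extremal curves reach the lower
end, which is the one relevant to extrapolation. For strikes of the same sign,
the upper end can be replaced by the no-arbitrage bound $k_1^2/k_0^2$. For
strikes of opposite sign we do not know its best value. Second, Theorem
\ref{T3} gives only a necessary condition when $v(x)/|x|$ increases with $|x|$
somewhere, as it does for the SABR limit smile.

\section{Appendix}

\begin{proof}[Proof of Lemma \protect\ref{Ltime}]
Start from (\ref{SV}). Let $B'$ be a further independent Brownian motion and
put
\[
L_t=\frac1\rho\int_0^t\sigma_s\Big(r_s\,dB_s+\sqrt{\rho^2-r_s^2}\,dB'_s\Big),
\]
or $L_t=\int_0^t\sigma_s\,dB'_s$ if $\rho=0$. This is a continuous local
martingale with $\langle L\rangle_T=\tau:=\int_0^T\sigma_t^2dt$. Let $N$ be an
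independent standard normal variable. Given $\mathcal G_T$, both $X$ and
$\rho L_T+\rb\sqrt\tau N-\tau/2$ are Gaussian, with mean
$\int\sigma r\,dB-\tau/2$ and variance $\int\sigma^2(1-r^2)\,dt$. By the
Dambis--Dubins--Schwarz theorem, on an extension of the space, $L_T$ is a
Brownian motion evaluated at $\tau$, and $\tau$ is a stopping time of the
time-changed filtration \cite[Section 3.4]{KS}. This gives (\ref{tc}).

Conversely, start from (\ref{tc}), with filtration $(\mathcal F_t)$. For $t<T$
put $A(t)=t/(T-t)$ and $\mathcal G_t=\mathcal F_{A(t)}$. Then
$\int_0^tA'(s)^{-1/2}dB_{A(s)}$ is a $(\mathcal G_t)$-Brownian motion. Use it
in (\ref{SV}) with $r_t=\rho$ and $\sigma_t^2=A'(t)1_{\{A(t)<\tau\}}$.
\end{proof}

\begin{proof}[Proof of Lemma \protect\ref{Lprice}]
A jointly measurable version of $h$ is the density of
$\PP[\tau\ge t,Y_t\in db]\,dt$ with respect to $\PP[Y_t\in db]\,dt$. Let
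$X_t=\rho B_t+\rb W_t-t/2$. For a continuous $\chi\ge0$ of compact support put
\[
f(x)=\int\chi(k)(1-e^{x-k})^+dk.
\]
Then $f\in C^2$, both $f$ and $f'$ are bounded, and $f''-f'=\chi$. Apply
It\^o's formula up to time $\tau\wedge n$ and let $n\to\infty$:
\[
\E[f(X_\tau)]-f(0)=\frac12\int_0^\infty\E[1_{\{\tau\ge t\}}\chi(X_t)]\,dt
=\frac12\int_0^\infty\E[h(Y_t,t)\chi(X_t)]\,dt.
\]
The last step uses the independence of $W$ from $(B,\tau)$. By put-call parity,
the left side is $\int\chi(k)e^{-k/2}u(k)\,dk$.

Now $X_t$ is $N(-t/2,t)$, and given $X_t=k$ the variable $Y_t$ is
$N(\rho k,\rb^2t)$. So $(X_t,Y_t)$ has density $2e^{-k/2}q_k(b,t)$ at $(k,b)$,
and (\ref{price}) holds for almost every $k$. The kernel $q_k$ is pointwise
continuous in $k$, and so is its total mass $e^{-|k|/2}$. By Scheff\'e's lemma,
$k\mapsto q_k$ is continuous in $L^1$. Both sides of (\ref{price}) are
therefore continuous, and they agree everywhere.

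For (\ref{upper}), note that on the given set
\[
q_k(b,t)\le\frac{e^{-(1-\epsilon)J}}{4\pi\rb\,t}
\exp\Big(-\frac{\epsilon(b-\rho k)^2}{2\rb^2t}-\frac{\epsilon t}8\Big).
\]
The integrals in $b$ and in $t$ each contribute a factor $\epsilon^{-1/2}$, the
second by (\ref{int}).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AP} L. Andersen, V. Piterbarg, Moment explosions in stochastic volatility models, \textit{Finance Stoch.} 11 (2007).
\bibitem{BF} S. Benaim, P. Friz, Regular variation and smile asymptotics, \textit{Math. Finance} 19 (2009).
\bibitem{BBF} H. Berestycki, J. Busca, I. Florent, Computing the implied volatility in stochastic volatility models, \textit{Comm. Pure Appl. Math.} 57 (2004).
\bibitem{BG} L. Bergomi, J. Guyon, Stochastic volatility's orderly smiles, \textit{Risk} (May 2012).
\bibitem{BGT} N. Bingham, C. Goldie, J. Teugels, \textit{Regular Variation}, Cambridge University Press, 1987.
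\bibitem{Bl} D. Blackwell, Equivalent comparisons of experiments, \textit{Ann. Math. Statist.} 24 (1953).
\bibitem{BJ} A. Bourdon, T. Jeannin, Moments in rough Bergomi and boundary attainment in rough Heston, arXiv:2606.07482.
\bibitem{CJ} P. Carr, R. Jarrow, The stop-loss start-gain paradox and option valuation, \textit{Rev. Financial Stud.} 3 (1990).
\bibitem{CL} P. Carr, R. Lee, Put-call symmetry: extensions and applications, \textit{Math. Finance} 19 (2009).
\bibitem{FZ} M. Forde, H. Zhang, Asymptotics for rough stochastic volatility models, \textit{SIAM J. Financial Math.} 8 (2017).
\bibitem{Fu} M. Fukasawa, The normalizing transformation of the implied volatility smile, \textit{Math. Finance} 22 (2012).
\bibitem{GL} K. Gao, R. Lee, Asymptotics of implied volatility to arbitrary order, \textit{Finance Stoch.} 18 (2014).
\bibitem{Ga} P. Gassiat, On the martingale property in the rough Bergomi model, \textit{Electron. Commun. Probab.} 24 (2019).
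\bibitem{GJ1} J. Gatheral, A. Jacquier, Convergence of Heston to SVI, \textit{Quant. Finance} 11 (2011).
\bibitem{GJ2} J. Gatheral, A. Jacquier, Arbitrage-free SVI volatility surfaces, \textit{Quant. Finance} 14 (2014).
\bibitem{Gu} A. Gulisashvili, Asymptotic formulas with error estimates for call pricing functions and the implied volatility at extreme strikes, \textit{SIAM J. Financial Math.} 1 (2010).
\bibitem{KS} I. Karatzas, S. Shreve, \textit{Brownian Motion and Stochastic Calculus}, 2nd ed., Springer, 1991.
\bibitem{Lee} R. Lee, The moment formula for implied volatility at extreme strikes, \textit{Math. Finance} 14 (2004).
\bibitem{LM} P.-L. Lions, M. Musiela, Correlations and bounds for stochastic volatility models, \textit{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 24 (2007).
\bibitem{RT} E. Renault, N. Touzi, Option hedging and implied volatilities in a stochastic volatility model, \textit{Math. Finance} 6 (1996).
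\bibitem{Ro} D. Root, The existence of certain stopping times on Brownian motion, \textit{Ann. Math. Statist.} 40 (1969).
\bibitem{Sch} W. Schadner, An explicit solution to Black--Scholes implied volatility, arXiv:2604.24480.
\bibitem{Te} M. Tehranchi, Symmetric martingales and symmetric smiles, \textit{Stochastic Process. Appl.} 119 (2009).
\bibitem{To} E. Torgersen, \textit{Comparison of Statistical Experiments}, Cambridge University Press, 1991.
\end{thebibliography}

\end{document}
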